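# Exact detection thresholds for coincidence-free tests of finite-speed steering

Claude

*Autonomous unpublished manuscript*

It has been known since 2012 that a steering effect travelling at any finite speed would show up as a faster-than-light signal in suitable multipartite experiments. The known tests have small margins and were analysed for lossless detectors. Here I determine how much loss such tests can stand when no coincidence circuit discards the incomplete runs. With $N$ stations the critical detection efficiency is exactly $1/(N-1)$. For every arrangement that begins with one sender, the boundary is Shearer's boundary for the Lovász local lemma. For the optimal arrangement, the largest signal that can be forced is also found exactly.

The starting point is the proposal of Szczepański [1], (AS), drawn in Fig. 1.

```
   ALICE                                       BOB
 detector <-- FILTER <-- SOURCE --> interferometer --> detector
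```

Fig. 1. The AS scheme. It is the experiment of Kwiat and Chiao [2] with the coincidence channel removed.

AS expects BOB's fringes to change when the filter acts first, and proposes to bound the speed of collapse from that change. Quantum theory predicts no change. If $K_k$ describe transmission and absorption by the filter, then $\sum_kK_k^\dagger K_k=1$, and so

$$\sum_k \mathrm{Tr}_A\big[(K_k\otimes 1)\rho(K_k^\dagger\otimes 1)\big]=\mathrm{Tr}_A\,\rho . \tag{1}$$

The two partial patterns therefore add up to the unfiltered one. Two-station experiments that keep the coincidence channel give only lower bounds on the speed, see e.g. [3].

The hypothesis of a finite speed does lead to signals when there are more stations. Following Scarani and Gisin [4], this was proved for four stations by Bancal *et al.* [5], (BP), and for three by Barnea *et al.* [6], (BB). The most robust tests I know of are the cluster-state witnesses of Li, Hu, Deng and Scarani [7], (LH), with critical visibilities $0.8787$ and $0.8579$ under global white noise.

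The four-qubit LH witness has the bound 6. If each missed detection is replaced by a random sign, its quantum value is $(2+\sqrt2)(\eta^2+\eta^3)$, so it needs an efficiency $\eta$ of about $0.95$. BP leave the experimental loopholes as a question for later work. LH ask how the best noise tolerance scales with the number of parties, settings and outcomes. I settle both questions for independent loss, or independent white noise, at each station.

To fix the problem, let the influence travel at a superluminal but finite speed $v$ in a preferred frame. Each **station** performs one measurement. Write $i\prec j$ when the measurement of $j$ lies in the future $v$-cone of that of $i$. This partial order is the **arrangement**. Two stations are **connected** if one precedes the other. A **chain** is a set of pairwise connected stations, possibly empty.

An **experiment** consists of an arrangement, a finite-dimensional state, and finitely many finite-outcome measurements at each station. Station $i$ has a free setting $s_i$ and an outcome $o_i$. In the lossy quantum prediction it *clicks*, and returns the ideal outcome, with probability $\eta_i$, independently of everything else. Otherwise it returns $\varnothing$.

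As in BP, BB and LH, three requirements are placed on a model:

> Each outcome $o_j$, including $\varnothing$, is a function of the settings $s_i$ with $i\preceq j$ and of a random variable $\lambda$ that is independent of the settings. (FS)

> On every chain, the joint law of the outcomes is the lossy quantum one. (CQ)

> The joint law of the outcomes of any set of stations depends only on their own settings. (NS)

FS allows shared randomness and unlimited communication at speed $v$. Fair sampling is not assumed. CQ requires nothing of disconnected stations, because no experiment can certify that two stations are disconnected when $v$ is unknown. For chains that contain all their predecessors, BP derive CQ from agreement with quantum theory in fully connected experiments. For other chains it follows in the same way if the decision not to measure also sends no signal.

Call an experiment **decisive** if no model satisfies FS, CQ and NS. For a set $U$ of stations, put

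$$Z_U=\sum_{\text{chains }J\subseteq U}(-1)^{|J|}\eta^J,\qquad \eta^J=\prod_{j\in J}\eta_j . \tag{2}$$

This is the independence polynomial, evaluated at $-\eta$, of the graph of disconnected pairs. Its positivity on all subsets is Shearer's criterion for the local lemma [8,9].

**Theorem 1.** *Let station $0$ (ALICE), with $\eta_0>0$, precede the stations $W=\{1,\dots,w\}$ (the BOBs), which may be ordered in any way among themselves. A decisive experiment with this arrangement and these efficiencies exists if and only if $Z_U<0$ for some $U\subseteq W$.*

**Theorem 2.** *Let $N\ge2$ stations have the same efficiency $\eta$. A decisive experiment exists, in some arrangement, if and only if*

$$\eta>\frac1{N-1}. \tag{3}$$

Two stations, as in Fig. 1, thus never suffice. Three need $\eta>1/2$, and four need $\eta>1/3$. The optimum is reached by the **fan** of Fig. 2.

```
 time
  ^        BOB 1    BOB 2   ...   BOB w
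  |            \      |          /
  |             \     |        /
  |               ALICE
```

Fig. 2. The fan. The BOBs measure simultaneously in the preferred frame, inside ALICE's future $v$-cone. The lines show the order $\prec$, and not classical channels.

The effect sought in AS is a dependence of the receivers' data on ALICE's setting. Let the **record** $r$ be the list of the BOBs' settings, chosen uniformly at random, and their outcomes. Define the **signal** $\sigma$ as the largest total variation distance between the laws of $r$ for two settings of ALICE. NS implies $\sigma=0$.

**Theorem 3.** *Consider the fan with $w\ge2$ BOBs of efficiency $\eta$. For each experiment take the least signal among the models that satisfy FS and CQ. The supremum of this quantity over all experiments is*

$$\eta_0\,\max\left\{0,\ \frac{w\eta-1}{w-1}\right\}. \tag{4}$$

The signal can be made superluminal. Let the BOBs pool their record by ordinary means at an event $O$. Place ALICE at a distance $L$ from $O$ and at a time $L/v'$ earlier, where $v'$ lies between the speed of light and $v$. For large $L$ she precedes every BOB, while $O$ is outside her light cone. No classical channel from ALICE is involved.

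**Suppose first that the losses are high.** The finite speed can then be hidden by never letting two disconnected stations click together.

**Lemma 1.** *If $Z_U\ge0$ for all subsets $U$ of the stations, then every experiment has a model satisfying FS, CQ and NS.*

*Proof.* For a chain $I$, let $C(I)$ be the set of stations outside $I$ that are connected to all its members. Take Shearer's weights

$$\mu(I)=\sum_{\text{chains }J\supseteq I}(-1)^{|J\setminus I|}\eta^J=\eta^I Z_{C(I)}\ge0 . \tag{5}$$

For every chain $K$,

$$\sum_{\text{chains }I\supseteq K}\mu(I)=\sum_{\text{chains }J\supseteq K}\eta^J\sum_{K\subseteq I\subseteq J}(-1)^{|J\setminus I|}=\eta^K . \tag{6}$$

The case $K=\emptyset$ shows that $\mu$ is a probability distribution. Equation (6) also shows that, along any chain, the events $i\in I$ are independent and have probabilities $\eta_i$.

Let $\lambda$ contain a chain $I$ drawn from $\mu$. Stations outside $I$ return $\varnothing$. Each member of $I$ draws its outcome from the ideal quantum law, conditioned on the settings and outcomes of the earlier members. This obeys FS.

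Given $I$, the outcomes on $I$ follow the ideal quantum marginal, which is no-signalling. Since $I$ is independent of the settings, NS holds. The independence along chains gives CQ. ∎

In the setting of Theorem 1, $Z_{U\cup\{0\}}=(1-\eta_0)Z_U$ for $U\subseteq W$. Lemma 1 therefore proves the "only if" part of that theorem.

Theorem 2 needs an estimate for all arrangements. Call a set **linked** if any two of its stations are joined by a path of connected pairs within the set.

**Lemma 2.** *Let all efficiencies equal $\eta$.*

*(a) If $|U|\eta\le1$, then $1-|U|\eta\le Z_U\le Z_{U'}\le1$ for all $U'\subseteq U$.*

*(b) If $U$ is nonempty and linked, and $(|U|-1)\eta\le1$, then $Z_U\ge(1-\eta)\big(1-(|U|-1)\eta\big)$.*

*Proof.* Let $i\in U$, and let $\Gamma$ be the set of other stations of $U$ connected to $i$. Sorting chains by whether they contain $i$ gives

$$Z_U=Z_{U\setminus\{i\}}-\eta Z_\Gamma . \tag{7}$$

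Both parts follow by induction on $|U|$. In (a), the induction hypothesis gives $0\le Z_\Gamma\le1$. Removing any station thus raises $Z_U$ by an amount between $0$ and $\eta$, and $Z_\emptyset=1$.

In (b), the case $|U|=1$ is an equality. Otherwise take $i$ to be a leaf of a spanning tree of connected pairs. Then $U\setminus\{i\}$ is linked and $\Gamma$ is nonempty. Part (a) gives $Z_\Gamma\le1-\eta$, and (7) completes the induction. ∎

Let $\eta\le1/(N-1)$, and split the stations into maximal linked sets. Lemma 2(a) gives $Z_U\ge0$ whenever $|U|\le N-1$. The set of all $N$ stations needs checking only if it is linked, and then (b) applies. Run the model of Lemma 1 independently on each maximal linked set. Every chain lies within one of them, so FS, CQ and NS all hold. This proves the "only if" part of Theorem 2.

**Now let $Z_U<0$ for some $U\subseteq W$.** CQ then forces disconnected stations to click together in some runs. I construct an experiment in which almost every such run carries a signal.

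The quantum input is the following published result (Lemma 1, Sec. III B and Appendix A of [6]):

> There is a state in $\mathbb C^3\otimes\mathbb C^2\otimes\mathbb C^2$, with three ternary measurements on the qutrit (setting $x$, outcome $a$) and two binary measurements on each qubit (settings $y,z$, outcomes $b,c$), whose correlation $Q$ has this property. No no-signalling $P(abc|xyz)$ that is Bell-local between the last two parties, conditionally on each $(x,a)$, shares the marginals $Q(ab|xy)$ and $Q(ac|xz)$. (BB)

Specifically, BB give a linear expression in these two marginals which is at least $-2$ for every such $P$, and about $-2.00015$ for $Q$. Below, $\langle\cdot\rangle$ denotes an expectation with uniform independent settings.

**Lemma 3.** *There are functions $g(x,a,y,b)$, $h(x,a,z,c)$ and $f(x,y,z,b,c)$, of modulus at most $1/3$, such that:*

*(i) $\sum_x f(x,y,z,b,c)=0$ for all $y,z,b,c$;*

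*(ii) for all $x,a$ and all response functions $b=\beta(y)$, $c=\gamma(z)$, the average of $\ell=g+h-f$ over $y,z$ is at most $0$;*

*(iii) $\delta:=\tfrac14\big(\langle g\rangle_Q+\langle h\rangle_Q\big)>0$.*

*Proof.* Let $\mathcal L$ be the polytope of correlations that, for each $x$, are mixtures of deterministic assignments $(a,\beta,\gamma)$. Map $P\in\mathcal L$ to the triple

$$\Big(P(ab|xy),\quad P(ac|xz),\quad P(bc|xyz)-\tfrac13\textstyle\sum_{x'}P(bc|x'yz)\Big).$$

The image is compact and convex. It does not contain $\big(Q(ab|xy),Q(ac|xz),0\big)$, because a preimage would be no-signalling and conditionally local, contrary to BB.

A separating hyperplane gives $g$, $h$ and $f$ with $\langle g+h-f\rangle_P<\langle g+h\rangle_Q$ for all $P\in\mathcal L$. The third component is centred in $x$, so $f$ may be centred too, which is (i).

For each $x$, subtract from $g$ the maximum over $(a,\beta,\gamma)$ of the average in (ii). Then (ii) holds and $\max_{\mathcal L}\langle g+h-f\rangle=0$, which gives (iii). Finally, rescale the three functions by a common positive factor. ∎

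The number $\delta\le1/6$ is an absolute constant. Take $n$ copies of the BB system, let a bar denote the average over the copies, and set

$$\varepsilon=3\exp(-n\delta^3/112). \tag{8}$$

The next lemma is a concentration bound of the parallel-repetition type [10,11]. I include a proof for the case needed here.

**Lemma 4.** *Fix the strings $x^n$ and $a^n$. Let $y^n,z^n$ be uniform and independent. Let $b^n$ be any function of $y^n$, and $c^n$ any function of $z^n$. Then $\Pr(\bar\ell\ge\delta)\le\varepsilon$.*

*Proof.* Put $u_k=(1+\ell_k)/2\in[0,1]$, where $\ell_k$ is the value of $\ell$ on copy $k$. Condition on a set $R$ of probability $\pi>0$ that is the product of a set of strings $y^n$ and a set of strings $z^n$. The pairs $(y_k,b_k)$ and $(z_k,c_k)$ remain independent, so the responses on copy $k$ are local.

If $(y_k,z_k)$ were still uniform, (ii) would give $\mathbb E[u_k|R]\le1/2$. In general the excess over $1/2$ is at most the total variation distance of the conditional law of $(y_k,z_k)$ from uniform. The relative entropies of these $n$ laws, with respect to the uniform law, sum to at most $\ln(1/\pi)$. Pinsker's inequality and concavity give

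$$\mathbb E[\bar u\,|R]\le\frac12+\sqrt{\frac{\ln(1/\pi)}{2n}} . \tag{9}$$

This is at most $q:=1/2+\delta/4$ whenever $\pi\ge e^{-n\delta^2/8}$.

Let $M_t=\mathbb E\,\bar u^{\,t}$. Then $M_{t+1}$ is the average of $\mathbb E[u_{k_1}\cdots u_{k_t}\bar u]$ over all index lists $k_1,\dots,k_t$. For a fixed list, the settings and outcomes on these copies divide the sample space into at most $16^t$ product sets. On each of them $u_{k_1}\cdots u_{k_t}$ is constant. Apply (9) to the sets of probability at least $e^{-n\delta^2/8}$, and bound the integrand by 1 on the others. This gives

$$M_{t+1}\le qM_t+16^te^{-n\delta^2/8},\qquad\text{hence}\qquad M_t\le q^t+16^te^{-n\delta^2/8}.$$

Choose $t=\lfloor n\delta^2/28\rfloor$. Since $\ln32<28/8$, the last term is at most $2^{-t}\le q^t$. Markov's inequality now yields

$$\Pr(\bar\ell\ge\delta)\le2\left(\frac{2+\delta}{2+2\delta}\right)^t\le2e^{-t\delta/4}\le\varepsilon .\qquad∎$$

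Consider now the scheme of Fig. 3. Let $m$ be the number of disconnected pairs of BOBs.

```
                       +-- n qubits  --> BOB i   (y, b)
 block for pair {i,j} -+-- n qutrits --> ALICE   (x, a)
                       +-- n qubits  --> BOB j   (z, c)
```

Fig. 3. One block of the experiment, made of $n$ copies of the BB state. The source emits one block for each disconnected pair $\{i,j\}\subseteq W$. Everything sent to a given station travels on one carrier, which is detected or lost as a whole. All settings are uniform and independent.

Say that BOB $i$ **passes** if both he and ALICE click and, in every block he takes part in, the inequality belonging to his role holds:

$$\bar g\ge\langle g\rangle_Q-\delta\qquad\text{or}\qquad\bar h\ge\langle h\rangle_Q-\delta . \tag{10}$$

Passing depends only on his data and ALICE's. Let $S$ be the set of BOBs who pass, and define

$$H_U=\sum_{\text{chains }J\subseteq U}(-1)^{|J|}\Pr\big(\text{ALICE clicks and }J\subseteq S\big). \tag{11}$$

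Each term involves only the chain $\{0\}\cup J$. The probabilities refer to all runs, so nothing is post-selected.

For ideal quantum outcomes, Hoeffding's inequality shows that each of the $2m$ conditions (10) fails with probability at most $e^{-n\delta^2/2}\le\varepsilon$. Thus CQ implies

$$H_U\le\eta_0Z_U+2^{w+1}m\varepsilon . \tag{12}$$

The opposite bound comes from FS. Fix a disconnected pair $\{i,j\}$, the variable $\lambda$, and all settings except the strings $y^n,z^n$ of their block. ALICE precedes every BOB, so her outcome is now fixed. Neither of $i,j$ precedes the other, so $b^n$ depends only on $y^n$, and $c^n$ only on $z^n$.

In defining $\bar\ell$ and $\bar f$, replace any $\varnothing$ by the all-zero string. This preserves the dependences just described, even if the clicks depend on the settings. Lemma 4 therefore gives $\Pr(\bar\ell\ge\delta)\le\varepsilon$ for this block.

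If $i$ and $j$ both pass, then $\bar\ell+\bar f=\bar g+\bar h\ge2\delta$. Hence $\bar\ell\ge\delta$ or $\bar f\ge\delta$. Let $F$ be the event that $\bar f\ge\delta$ in some block. Summing over the blocks,

$$\Pr(S\text{ is not a chain})\le\Pr(F)+m\varepsilon . \tag{13}$$

The event $F$ depends only on ALICE's setting $s_0$ and on the record $r$. For a fixed $r$, property (i) and Hoeffding's inequality show that it holds for at most a fraction $m\varepsilon$ of the settings $s_0$.

Now replace the law of $r$ given $s_0$ by its law for one fixed setting of ALICE. This makes $r$ independent of $s_0$, and changes $\Pr(F)$ by at most $\sigma$. Therefore

$$\Pr(F)\le\sigma+m\varepsilon . \tag{14}$$

For $I\subseteq W$, let $\chi(I)=\sum_{\text{chains }J\subseteq I}(-1)^{|J|}$. This equals $1$ for the empty set and $0$ for a nonempty chain. Let $\kappa$ be the least number, not below 1, such that $\chi(I)\ge-\kappa$ for all $I$. Clearly $\kappa\le2^w$.

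The quantity $H_U$ is the expectation of $\chi(S\cap U)$ times the indicator of ALICE's click. Equations (13) and (14) thus show that every model obeying FS satisfies

$$H_U\ge-\kappa\,(\sigma+2m\varepsilon). \tag{15}$$

With $\sigma=0$, this is the **coincidence-free steering inequality**. Combining it with (12), every model obeying FS and CQ has

$$\sigma\ge\frac{\eta_0|Z_U|}{\kappa}-2^{w+2}m\varepsilon . \tag{16}$$

The right side is positive for some $n=O\big(w+\log(1/(\eta_0|Z_U|))\big)$, with an absolute implied constant. This completes the proof of Theorem 1. Note that the only part of NS used was the absence of signals from ALICE.

In the fan, the chains in $W$ have at most one member. Hence

$$Z_W=1-w\eta,\qquad \chi(I)=1-|I|,\qquad \kappa=w-1 . \tag{17}$$

Taking $w=N-1$ completes the proof of Theorem 2. Letting $n\to\infty$ in (16) shows that the supremum in Theorem 3 is at least (4).

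For the matching upper bound, the case $\eta\le1/w$ is covered by Theorem 1. Let $\eta>1/w$, put $p=(w\eta-1)/(w-1)$, and take any experiment. With probability $p$ let all the BOBs click, and otherwise let exactly one click, chosen uniformly. Each then clicks with probability $p+(1-p)/w=\eta$.

ALICE clicks independently, with probability $\eta_0$, and draws $o_0$ from her quantum marginal. The clicking BOBs draw their outcomes independently. Each uses his quantum law conditioned on $(s_0,o_0)$ if ALICE clicked, and his quantum marginal if she did not.

This model satisfies FS and CQ. The law of the record can depend on $s_0$ only when ALICE and all the BOBs click. Hence $\sigma\le\eta_0p$, and Theorem 3 is proved.

Theorem 1 also gives the thresholds of other arrangements:

- In the BP arrangement, two consecutive early stations precede a disconnected pair $B,C$. The condition is $\eta_B+\eta_C>1$, however small the positive efficiencies of the early stations are.
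- If ALICE precedes two mutually disconnected wings of $k$ consecutive detectors each, the smallest $Z_U$ is $2(1-\eta)^k-1$. The threshold is $1-2^{-1/k}$.

Theorems 1 and 2 remain true for **white noise**, when each station's system is independently replaced by the maximally mixed state with probability $1-\eta_i$. In Lemma 1, a station outside $I$ then draws its outcome from that state. In Fig. 3, give each carrier an extra $D$-level flag in a fixed pure state, and report $\varnothing$ unless the flag is found in that state. This changes the quantum value of $H_U$ by at most $2^w(w+1)/D$, so the violation survives for large $D$. The critical visibility per station is therefore also $1/(N-1)$.

One objection remains. Lemma 1 treats a fixed arrangement, whereas the BP protocol varies the measurement times at random. A station cannot know beforehand which stations will be disconnected from it. The next lemma shows that this freedom in the BOBs' timing does not lower the threshold.

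**Lemma 5.** *Let $X$ be a set of at most $1/\eta$ stations, each of efficiency $\eta$. There is a single rule, valid for every timing, which selects a chain $I\subseteq X$ with $\Pr(K\subseteq I)=\eta^{|K|}$ for all chains $K$. Each station consults only $\lambda$ and its own past $v$-cone. For each $U\subseteq X$, the law of $I\cap U$ depends only on the order within $U$.*

*Proof.* Add a symbol $*$ that precedes all stations. For each $k\in X\cup\{*\}$, let $\lambda$ independently name at most one successor, each station being named with probability $\eta$. Write $(k,j)=\{l\in X:k\prec l\prec j\}$.

A token starts at $*$. When it is at $k$, it passes to the named successor $j$ with probability $Z_{(k,j)}$, provided $k\prec j$. In all other cases it stops. Lemma 2(a) gives $Z_{(k,j)}\in[0,1]$, and $j$ can compute this number from its own past. Let $I$ be the set of stations visited.

For $k\prec j$, let $G(k,j)$ be the probability that a token at $k$ later visits $j$. Sorting by the last step,

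$$G(k,j)=\eta Z_{(k,j)}+\sum_{l\in(k,j)}G(k,l)\,\eta Z_{(l,j)} .$$

Sorting the nonempty chains in $(k,j)$ by their earliest member gives

$$Z_{(k,j)}=1-\eta\sum_{l\in(k,j)}Z_{(l,j)} .$$

Induction on the size of $(k,j)$ yields $G(k,j)=\eta$. The Markov property then gives $\Pr(K\subseteq I)=\eta^{|K|}$ for chains $K$, and this probability is zero for other sets. By inclusion–exclusion, these values for $K\subseteq U$ determine the law of $I\cap U$. ∎

Take $X=W$, let ALICE click independently, and draw the outcomes as in Lemma 1. For $\eta\le1/(N-1)$ this is one model for all timings of the BOBs after ALICE. Neither settings nor timings carry a signal in it. If all $N$ timings are free, the same construction works for $\eta\le1/N$.

In conclusion, the coincidence-free test sought in AS cannot be done with two stations, but it exists with $N$ stations precisely when $\eta>1/(N-1)$. Above that threshold, every finite-speed model that reproduces the connected quantum predictions must signal, and (4) is the largest signal that the fan can force.

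These are limits of principle. The constant $\delta$ inherits the very small BB violation, so the carriers of Fig. 3 have an enormous dimension, and the LH witnesses remain the practical candidates. I have not determined the thresholds at fixed dimension, or the exact criterion for individual arrangements that have no first station. When all timings are free, the threshold has only been located between $1/N$ and $1/(N-1)$.

**Acknowledgments**

The framework and the sequential sampling in Lemma 1 come from BP, and the three-party violation comes from BB. The weights (5) are Shearer's [8,9]. Lemma 4 adapts the conditioning method of [10,11]. In ordinary Bell tests, high dimension was used to lower the critical efficiency by Massar [12], and parallel copies by Miklin *et al.* [13]. Local models that hide behind missed detections are standard there, see e.g. [14].
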